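\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$~\textsc{Step #1.}}

\begin{document}
\title[Critical mass Keller-Segel equation: optimal rates]{The Keller-Segel equation with critical mass:\\ optimal rates of convergence to stationary solutions\\ by entropy methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B40, 35K55; Secondary: 26D10, 35Q92.}
\keywords{Keller-Segel equation, critical mass, rate of convergence, free energy, relative entropy, Hardy-Poincar\'e inequality, best matching, linearization, relative error.}

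\begin{abstract}
Blanchet, Carlen and Carrillo showed that a solution of the planar Keller-Segel equation with mass $8\pi$ converges to a stationary solution if its fast diffusion relative entropy is finite. Carlen and Figalli made this convergence quantitative. The best known bound on the $L^1$ distance to the family of stationary solutions, due to Carlen, is of order $t^{-1/16}$. We determine the optimal rates, with no symmetry or smallness assumption. The distance and the free energy are both $o(1/t)$, and neither bound can be improved by any factor that tends to zero. We also compute the leading term of the distance to the limiting profile itself, which decays only logarithmically. The proofs combine a linearization around a best matching profile, a Hardy-Poincar\'e inequality, and convergence in relative error in a parabolic region.
\end{abstract}
\maketitle

\section{Introduction}

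This paper is concerned with the \emph{Keller-Segel equation}
\begin{equation}\label{KS}
\rho_t=\Delta\rho-\nabla\cdot(\rho\,\nabla c_\rho)\,,\qquad\nabla c_\rho(x):=-\frac1{2\pi}\int_{\R^2}\frac{x-y}{|x-y|^2}\,\rho(y)\,dy\,,
\end{equation}
on $\R^+\times\R^2$, for nonnegative densities with the \emph{critical mass} $8\pi$. For this mass there is a family of \emph{stationary solutions}
\[
U_{\lambda,a}(x):=\frac1{\lambda^2}\,U\Big(\frac{x-a}\lambda\Big)\,,\qquad U(y):=\frac8{(1+|y|^2)^2}\,,\qquad\lambda>0\,,\ a\in\R^2\,.
\]
The \emph{free energy} is
\[
\F[\rho]:=\int\rho\log\rho\,dx+\frac1{4\pi}\iint\rho(x)\,\rho(y)\log|x-y|\,dx\,dy-\F_\star\,,
\]
where the constant $\F_\star$ is fixed by $\F[U]=0$. At mass $8\pi$ it is invariant under translations and dilations. By the logarithmic Hardy-Littlewood-Sobolev inequality \cite{Be,CL} it is nonnegative, and it vanishes only on the functions $U_{\lambda,a}$.

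A second Lyapunov functional was found in \cite{BCC}. It is the \emph{relative entropy} of the fast diffusion equation with exponent $1/2$, and it comes with an \emph{entropy production}:
\[
\HH[\rho]:=\int\frac{(\sqrt\rho-\sqrt U)^2}{\sqrt U}\,dx\,,\qquad\D[\rho]:=8\int|\nabla\rho^{1/4}|^2\,dx-\int\rho^{3/2}\,dx\,.
\]
Formally $\frac d{dt}\HH[\rho(t)]=-\,\D[\rho(t)]$, and $\D\ge0$ by a sharp Gagliardo-Nirenberg inequality of \cite{DD}. We work under the following assumption on the initial datum.

\medskip\noindent{\bf(H)}\quad$\rho_0\ge0$, $\int\rho_0\,dx=8\pi$, $\int x\,\rho_0\,dx=0$, $\F[\rho_0]<\infty$ and $\HH[\rho_0]<\infty$.

\medskip\noindent Data whose entropy is finite relative to another profile $U_{\lambda,a}$ are reduced to this case by a translation and a dilation. According to \cite{BCC}, under (H) there is a global solution, and it converges to $U$ in $L^1(\R^2)$. The precise statement, which also fixes our notion of solution, is recalled in Section~\ref{Sec:Sol}.

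Carlen and Figalli \cite{CF} showed that this convergence takes place on two time scales. The free energy and the distance
\[
d(t):=\inf_{\lambda>0,\,a\in\R^2}\|\rho(t)-U_{\lambda,a}\|_1
\]
decay like small powers of $t$, while $\|\rho(t)-U\|_1$ is bounded by a negative power of $\log t$. Carlen \cite{Ca} later obtained $d(t)\le C\,t^{-1/16}$. To our knowledge this is the best bound available, and the true rates were not known. Our purpose is to find them.

\medskip We use the strategy of Bonforte, Dolbeault, Muratori and Nazaret \cite{BDMN} for weighted fast diffusion equations. In that paper the asymptotic rate is obtained without a sharp global inequality. Once the solution is close to a profile in relative error, the nonlinear functionals can be compared with their linearizations, and a Hardy-Poincar\'e inequality gives the rate. Choosing the \emph{best matching} profile removes a slow mode.

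Two ingredients of that scheme are missing for \eqref{KS}. There is no comparison principle, and (H) does not trap the solution between two profiles. Moreover $\D$ does not control $\HH$. It turns out, however, that the linearization of $\D$ controls the linearization of $\F$. Let
\[
q(y):=\frac1{1+|y|^2}\,,\qquad\omega_0(y):=\frac{1-|y|^2}{1+|y|^2}\,,\qquad\omega_j(y):=\frac{2\,y_j}{1+|y|^2}\quad(j=1,2)\,.
\]

\begin{Prop}[A Hardy-Poincar\'e-type inequality]\label{Prop:HP}
Let $z\in H^1_{\rm loc}(\R^2)$ satisfy $\int(q\,|\nabla z|^2+q^2z^2)\,dy<\infty$. If $\int U z\,dy=0$ and $\int Uz\,\omega_j\,dy=0$ for $j=0,1,2$, then
\[
\int q\,|\nabla z|^2\,dy\ge12\int q^3\,z^2\,dy\,.
\]
\end{Prop}

From this we shall deduce that $\F\le C\,\D$ along the flow for large times, which gives our first result.

\begin{Thm}\label{Thm:F}
If $\rho$ is a solution of \eqref{KS} whose initial datum satisfies {\rm(H)}, then
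\[
\int_0^\infty\F[\rho(t)]\,dt<\infty\qquad\text{and}\qquad\lim_{t\to\infty}t\,\F[\rho(t)]=0\,.
\]
\end{Thm}

A quadratic stability estimate for $\F$ turns Theorem~\ref{Thm:F} into $d(t)=o(t^{-1/2})$. The true exponent is twice as large.

\begin{Thm}\label{Thm:L1}
Under the assumptions of Theorem~\ref{Thm:F}, there are $C^1$ functions $\lambda(t)\to1$ and $a(t)\to0$, defined for large $t$, such that
\[
\lim_{t\to\infty}t\,\big\|\rho(t)-U_{\lambda(t),a(t)}\big\|_1=0\,.
\]
In particular $d(t)=o(1/t)$. In addition, $\rho(t)/U\to1$ uniformly on $\{|x|\le M\sqrt t\}$ for every $M>0$.
\end{Thm}

The slow time scale can then be described explicitly in terms of the initial datum.

\begin{Thm}\label{Thm:Scale}
In the setting of Theorem~\ref{Thm:L1}, let $I(t):=\int_{|x|<\sqrt t}|x|^2\,(\rho_0-U)\,dx$. As $t\to\infty$, we have $a(t)=o(t^{-1/2})$, $I(t)=o(\sqrt{\log t})$, and
\[
\lambda(t)^2=1+\frac{I(t)+o(1)}{8\pi\log t}\,,\qquad\|\rho(t)-U\|_1=\frac{(1+o(1))\,|I(t)|+o(1)}{2\log t}\,.
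\]
In particular $\|\rho(t)-U\|_1=o\big((\log t)^{-1/2}\big)$.
\end{Thm}

Thus even a compactly supported perturbation of $U$ relaxes exactly like $1/\log t$, unless its second moment vanishes. None of the three decay rates can be improved in the class (H).

\begin{Thm}\label{Thm:Opt}
Let $\kappa:(0,\infty)\to(0,1]$ be nonincreasing, with $\kappa(t)\to0$ as $t\to\infty$. There is a datum $\rho_0\le2\,U$ satisfying {\rm(H)} for which
\[
\limsup_{t\to\infty}\frac{t\,\F[\rho(t)]}{\kappa(t)}=\limsup_{t\to\infty}\frac{t\,d(t)}{\kappa(t)}=\infty\,.
\]
There is another such datum for which $\limsup_{t\to\infty}\sqrt{\log t}\,\|\rho(t)-U\|_1/\kappa(t)=\infty$.
\end{Thm}

We end with some comments on the literature. Radial solutions of critical mass were studied in \cite{BKLN}, and the basin of attraction of $U$ was investigated further in \cite{LNY}. The profile $U$ and the data in (H) have infinite second moment. When the second moment is finite the behavior is different, as solutions concentrate in infinite time \cite{BCM}. For that regime we refer to \cite{GM,DPDMW} and to the recent classification of Buseghin and Collot \cite{BC}. The logarithmic law for the scale in those papers reflects the conservation of the second moment, and we use the same mechanism for Theorem~\ref{Thm:Scale}.

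The comparison of nonlinear and linearized entropies in \cite{BDMN} builds on \cite{BBDGV}, and best matching on \cite{DT}. A fast diffusion problem without spectral gap is treated in \cite{BGV}. The scalar product which makes the linearized Keller-Segel operator symmetric appears in \cite{CD,RS}. The compactness argument in the proof of Proposition~\ref{Prop:Comp} is of the type introduced in \cite{BE}. Stability estimates for $\D$ and $\F$ in other distances are the subject of \cite{CF,Ca}.

Section~\ref{Sec:Prelim} collects the properties of solutions and introduces the best matching profile. Theorems~\ref{Thm:F} and~\ref{Thm:L1} are proved in Section~\ref{Sec:Main}, and Theorems~\ref{Thm:Scale} and~\ref{Thm:Opt} in Section~\ref{Sec:Add}. An interpolation inequality for the linearized operator is deferred to the Appendix.

We write $B_R=\{|y|<R\}$, $\jp y=(1+|y|^2)^{1/2}$, $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $\|\cdot\|$ for the norm of $L^2(\R^2,U\,dy)$. We fix a smooth radial function $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$ and set $\chi_R=\chi(\cdot/R)$. Constants $C$ and $c$ may depend on the solution, but not on $t$ or $R$.

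\section{Solutions, best matching and relative variables}\label{Sec:Prelim}

\subsection{The class of solutions}\label{Sec:Sol}
For a function $\theta\in C^2(\R^2)$ with bounded Hessian, let
\[
\V_\theta[\rho]:=\int\Delta\theta\,\rho\,dx-\frac1{4\pi}\iint k_\theta\,\rho(x)\,\rho(y)\,dx\,dy\,,\qquad k_\theta:=\frac{(\nabla\theta(x)-\nabla\theta(y))\cdot(x-y)}{|x-y|^2}\,.
\]
It is proved in \cite{BCC} that under (H) there is a weakly continuous curve $\rho:[0,\infty)\to L^1(\R^2)$ of nonnegative densities of mass $8\pi$, with $\rho(0)=\rho_0$ and the following properties.
\begin{enumerate}
\item[(S1)] $\int\theta\,\rho(t)\,dx=\int\theta\,\rho_0\,dx+\int_0^t\V_\theta[\rho(s)]\,ds$ for all $\theta\in C_c^\infty(\R^2)$ and $t\ge0$.
\item[(S2)] $\HH[\rho(t)]+\int_0^t\D[\rho(s)]\,ds\le\HH[\rho_0]$ and $\F[\rho(t)]\le\F[\rho_0]$ for all $t\ge0$.
\item[(S3)] $\sup_{t\ge s}\|\rho(t)\|_p<\infty$ for all $s>0$ and $1<p<\infty$.
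\item[(S4)] $\|\rho(t)-U\|_1\to0$ as $t\to\infty$.
\end{enumerate}
By a \emph{solution} we mean any such curve.

We have $\rho\le2\,(\sqrt\rho-\sqrt U)^2+2\,U$ and $1/\sqrt U=\jp x^2/\sqrt8$. Hence (S2) gives a constant $K$ such that
\begin{equation}\label{tail}
\int_{|x|>R}\rho(t,x)\,dx\le\frac K{(1+R)^2}\qquad\forall\,R\ge0\,,\ t\ge0\,.
\end{equation}
It follows by truncation that (S1) holds for every smooth $\theta$ with bounded gradient and Hessian. For such $\theta$ we also have $\V_\theta[U_{\lambda,a}]=0$. In particular $\int x\,\rho(t)\,dx=0$ for all $t$.

By (S3), $\nabla c_\rho$ is bounded for $t\ge1$. Parabolic regularity \cite{AS,LSU} then shows that $\rho$ is smooth, positive and uniformly bounded for $t\ge2$. Its first moment is bounded, so the usual free energy identity applies, and $\F[\rho(t)]$ is nonincreasing for $t\ge2$.

\subsection{A localized virial estimate}

\begin{Lem}\label{Lem:Vir}
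Let $\rho$ and $U_*=U_{\lambda,a}$ have mass $8\pi$ and satisfy \eqref{tail}, and let $\theta$ be smooth with bounded gradient and Hessian. Then $|\V_\theta[\rho]|\le C\,\|D^2\theta\|_\infty\|\rho-U_*\|_1$. If moreover $\theta$ coincides on $B_R$, $R\ge1$, with a polynomial $p(x)=\alpha\,|x|^2+\beta\cdot x$, then
\[
|\V_\theta[\rho]|\le C\,\|D^2\theta\|_\infty\Big(\int_{|x|>R}|\rho-U_*|\,dx+R^{-2}\,\|\rho-U_*\|_1\Big).
\]
\end{Lem}

\begin{proof}
We have $\V_\theta[\rho]=\V_\theta[\rho]-\V_\theta[U_*]$, $|k_\theta|\le\|D^2\theta\|_\infty$ and
\[
\rho\otimes\rho-U_*\otimes U_*=(\rho-U_*)\otimes\rho+U_*\otimes(\rho-U_*)\,.
\]
This gives the first bound. On densities of mass $m$, $\V_p$ equals $\alpha\,(4\,m-m^2/(2\pi))$, which vanishes for $m=8\pi$. We may therefore replace $\theta$ by $\theta-p$. The Laplacian of $\theta-p$ vanishes on $B_R$ and its kernel vanishes on $B_R\times B_R$, so the second bound follows from \eqref{tail}.
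\end{proof}

\subsection{The best matching profile and the relative error}\label{Sec:Best}
The stereographic projection identifies $U\,dy$ with twice the area measure of $\Sp$, and $\omega_0$, $\omega_1$, $\omega_2$ with the coordinate functions. A spherical harmonic $Y$ of degree $\ell$ satisfies $-\Delta Y=\frac12\,\ell\,(\ell+1)\,U\,Y$ on $\R^2$. We also have
\begin{equation}\label{tangent}
\nabla\cdot(y\,U)=2\,U\omega_0\,,\qquad\partial_jU=-\,2\,U\omega_j\quad(j=1,2)\,,\qquad\int U\omega_i\,\omega_j\,dy=\frac{8\pi}3\,\delta_{ij}\,.
\end{equation}
We select $(\lambda,a)$ by requiring that the barycenter on the sphere vanishes:
\[
\int\omega_j\Big(\frac{x-a}\lambda\Big)\,\rho(t,x)\,dx=0\,,\qquad j=0,1,2\,.
\]
The left-hand side is a $C^1$ function of $(\rho,\lambda,a)\in L^1\times\R^+\times\R^2$. By \eqref{tangent}, its differential in $(\lambda,a)$ is invertible at $(U,1,0)$. The implicit function theorem and (S4) thus define $(\lambda(t),a(t))\to(1,0)$ for $t\ge t_0$, with $t_0$ large. These functions are $C^1$ by (S1). Set
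\[
\tau:=t_0+\int_{t_0}^t\frac{ds}{\lambda(s)^2}\,,\qquad\varrho(\tau,y):=\lambda^2\rho(t,a+\lambda\,y)\,,\qquad h:=\varrho-U\,,\qquad\psi:=\frac hU\,.
\]
Then $\tau/t\to1$ and $\|h\|_1\to0$. After enlarging $K$, we may assume that $\varrho\le K$ and that both $\varrho$ and $U_{\lambda(t),a(t)}$ satisfy \eqref{tail}. By construction
\begin{equation}\label{orth}
\int h\,dy=0\,,\qquad\int h\,\omega_j\,dy=0\quad(j=0,1,2)\,.
\end{equation}
Let $b:=\lambda\,\dot\lambda$, $\sigma:=\lambda\,\dot a$ and $V:=b\,y+\sigma$. Since $\nabla c_U=\nabla\log U$, equation \eqref{KS} becomes
\begin{equation}\label{eqh}
h_\tau=\nabla\cdot J\,,\qquad J:=U\,\nabla\psi+(U+h)\,(V-\nabla c_h)\,.
\end{equation}
Differentiating \eqref{orth} gives $\int\varrho\,V\cdot\nabla\omega_j\,dy=\V_{\omega_j}[\varrho]$. This is a linear system for $(b,\sigma)$, whose matrix converges to an invertible one by \eqref{tangent}. Lemma~\ref{Lem:Vir} therefore yields, for $t_0$ large,
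\begin{equation}\label{mod}
|b|+|\sigma|\le C\,\|h\|_1\,.
\end{equation}

Finally, with $w:=\varrho/U$, we introduce
\[
\E:=\int U\,(w\log w-w+1)\,dy\,.
\]
Since $(\sqrt w-1)^2\le w\log w-w+1$, the Cauchy-Schwarz inequality and \eqref{tail} give
\begin{equation}\label{hell}
\int_{|y|>R}|h|\,dy\le\frac{C\,\sqrt\E}{1+R}\qquad\forall\,R\ge0\,.
\end{equation}
The same bound holds for $\rho(t)-U_{\lambda(t),a(t)}$ in the original variables.

\section{Linearization, convergence in relative error and rates}\label{Sec:Main}

\subsection{Decay of the free energy}

\subsubsection*{\bf a) The Hardy-Poincar\'e inequality}

\begin{proof}[Proof of Proposition~\ref{Prop:HP}]
By truncation at infinity and mollification, followed by removal of the components of degree at most one, we may assume that $z$ is smooth on $\Sp$. Write $z=\sum_{\ell\ge2}z_\ell$, where $z_\ell$ is a spherical harmonic of degree $\ell$. Since $2\,q=1+\omega_0$ and $4\,q^2\,dy$ is the area measure, we must prove that
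\[
S:=\int_{\Sp}(1+\omega_0)\,\big(|\nabla z|^2-3\,z^2\big)\ge0\,.
\]
Let $x_\ell$ be the norm of $z_\ell$ in $L^2(\Sp)$. Multiplication by $\omega_0$ only couples consecutive degrees, and
\[
\int_{\Sp}\omega_0\,|\nabla z|^2=\int_{\Sp}\omega_0\,z\,(-\Delta_{\Sp}z-z)\,.
\]
Hence
\[
S=\sum_{\ell\ge2}(\ell^2+\ell-3)\,x_\ell^2+2\sum_{\ell\ge2}(\ell-1)\,(\ell+3)\int_{\Sp}\omega_0\,z_\ell\,z_{\ell+1}\,.
\]
For the standard orthonormal basis, the coefficient of $Y_{\ell+1}^k$ in $\omega_0\,Y_\ell^k$ has square $\frac{(\ell+1)^2-k^2}{(2\ell+1)(2\ell+3)}$. Therefore
\[
2\,\Big|\int_{\Sp}\omega_0\,z_\ell\,z_{\ell+1}\Big|\le(\ell+1)\,\Big(\frac{x_\ell^2}{2\ell+1}+\frac{x_{\ell+1}^2}{2\ell+3}\Big).
\]
We conclude that $S\ge0$ from the identity
\[
(\ell-1)(\ell+1)(\ell+3)+(\ell-2)\,\ell\,(\ell+2)=(2\ell+1)(\ell^2+\ell-3)\,.\qedhere
\]
\end{proof}

\subsubsection*{\bf b) From the linearized functionals to the nonlinear ones}

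\begin{Prop}\label{Prop:Comp}
For every $K$ there are $\delta>0$ and $C>0$ with the following property. If $\varrho=U+h$ satisfies $0\le\varrho\le K$, \eqref{tail}, \eqref{orth} and $\|h\|_1\le\delta$, then
\[
\tfrac12\,\E\le\F[\varrho]\le\E\le C\,\D[\varrho]\,.
\]
\end{Prop}

\begin{proof}
\step1 \emph{The free energy.} The function $h$ is bounded, has zero mass and has a finite first moment. Hence $\nabla c_h=\nabla\phi$ for some $\phi\in H^1(\Sp)$, which we normalize by $\int U\phi\,dy=0$. Since $\log U+\frac1{2\pi}\log|\cdot|*U$ is constant,
\[
\F[\varrho]=\E-\tfrac12\,\|\nabla\phi\|_2^2\,,\qquad\|\nabla\phi\|_2^2=\int h\,\phi\,dy\,.
\]
This gives $\F[\varrho]\le\E$, and also $\|\nabla\phi\|_2^2\le2\,\E$ because $\F\ge0$. The integrand of $\E$ is at most $|h|$ where $w\le2$, and at most $2\,|h|\log(K/U)$ elsewhere. By \eqref{tail},
\[
\E\le C\int\jp y\,|h|\,dy\le C\sqrt\delta\,,
\]
so $\|\nabla\phi\|_2$ is small.

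By \eqref{orth}, $\phi$ has no component of degree at most one, and so $\int U\phi^2\,dy\le\frac13\,\|\nabla\phi\|_2^2$. We apply Young's inequality $(w-1)\,s\le(w\log w-w+1)+(e^s-1-s)$ with $s=2\,\phi$, and then the Moser-Trudinger inequality on $\Sp$:
\[
2\,\|\nabla\phi\|_2^2\le\E+\int U\,(e^{2\phi}-1-2\,\phi)\,dy\le\E+\tfrac23\,\|\nabla\phi\|_2^2+C\,\|\nabla\phi\|_2^3\,.
\]
For $\delta$ small we obtain $\|\nabla\phi\|_2^2\le\E$, that is, $\F[\varrho]\ge\E/2$.

\step2 \emph{Expansion of the entropy production.} We may assume that $\D[\varrho]<\infty$. Let $g:=U^{1/4}$ and $\varphi:=\varrho^{1/4}-g$, so that $\varphi^4\le|h|$. Direct computations give
\[
\D[U]=0\,,\qquad\Delta g=(q-3\,q^2)\,g\,,\qquad-\,8\,\Delta g+\sqrt8\,g^3-3\,g^5=0\,.
\]
Add $\sqrt2\int h\,dy=0$ to $\D[\varrho]$ and expand in $\varphi$. The linear terms cancel, and
\[
\D[\varrho]=\Gamma-15\int g^4\varphi^2\,dy-\int\big(20\,g^3\varphi^3+15\,g^2\varphi^4+6\,g\,\varphi^5+\varphi^6\big)\,dy\,,
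\]
where
\[
\Gamma:=8\int|\nabla\varphi|^2\,dy+\sqrt2\int\varphi^2\,\big((\varphi+2\,g)^2+2\,g^2\big)\,dy\,.
\]
For any $\eta>0$, the last integral in the expansion of $\D[\varrho]$ is bounded in absolute value by $\int(\eta\,g^4\varphi^2+C_\eta\,\varphi^6)\,dy$. The Gagliardo-Nirenberg inequality $\|\varphi\|_6^6\le C\,\|\nabla\varphi\|_2^2\,\|\varphi\|_4^4$ shows that it is $o(\Gamma)$ as $\delta\to0$.

We claim that $\Gamma\le C\,\D[\varrho]$ if $\delta$ is small. Otherwise there is a sequence with $\|h_n\|_1\to0$ and $\D[\varrho_n]<\Gamma_n/n$, so that
\[
(1-o(1))\,\Gamma_n\le15\int g^4\varphi_n^2\,dy\,.
\]
In particular $\Gamma_n\to0$. The functions $\varphi_n/\sqrt{\Gamma_n}$ are bounded in the norm $(\int|\nabla\cdot|^2+g^2|\cdot|^2)^{1/2}$. Along a subsequence they converge weakly and almost everywhere to a function $g\,z$, and $\varphi_n\to0$ almost everywhere. Since $g$ vanishes at infinity, the convergence is strong in $L^2(g^4\,dy)$. Lower semicontinuity and Fatou's lemma give
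\[
\int\big(8\,|\nabla(g\,z)|^2+6\sqrt2\,g^4z^2\big)\,dy\le1\le15\int g^6z^2\,dy\,.
\]
Thus $z\neq0$. Using $g^2=\sqrt8\,q$ and the formula for $\Delta g$, we deduce that
\begin{equation}\label{negative}
\int\big(q\,|\nabla z|^2+2\,q^2z^2-12\,q^3z^2\big)\,dy\le0\,.
\end{equation}
On the other hand, $h_n=4\,g^3\varphi_n+\varphi_n^2\,((\varphi_n+2\,g)^2+2\,g^2)$. By \eqref{orth}, $\int g^3\varphi_n\,\theta\,dy=O(\Gamma_n)$ for $\theta\in\{1,\omega_0,\omega_1,\omega_2\}$. Hence $z$ satisfies the orthogonality conditions of Proposition~\ref{Prop:HP}, and \eqref{negative} forces $z=0$. This contradiction proves the claim.

\step3 \emph{The tails.} For $s\ge-1$ and $w=(1+s)^4$ we have $w\log w-w+1\le C\,(s^2+s^6)$. Taking $s=\varphi/g$, we get
\[
\E\le C\int\big(g^2\varphi^2+\jp y^2\varphi^6\big)\,dy\,.
\]
Let $\Omega$ be either $B_1$, with $R=1$, or a dyadic annulus $B_{2R}\setminus B_R$ with $R\ge1$. The Gagliardo-Nirenberg inequality on $\Omega$ reads
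\[
R^2\int_\Omega\varphi^6\,dy\le C\int_\Omega\big(|\nabla\varphi|^2+R^{-2}\varphi^2\big)\,dy\;\cdot\;R^2\int_\Omega\varphi^4\,dy\,.
\]
The last factor is bounded by \eqref{tail}, because $\varphi^4\le\varrho+U$. Summing over $\Omega$ gives $\E\le C\,\Gamma$, and Step~2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:F}]
We have $\F[\varrho]=\F[\rho]$ and $\D[\varrho]=\lambda\,\D[\rho]$. By Proposition~\ref{Prop:Comp}, $\F[\rho(t)]\le C\,\D[\rho(t)]$ for large $t$, so $\F[\rho(t)]$ is integrable by (S2). Since it is nonincreasing for $t\ge2$, we have $t\,\F[\rho(t)]\le2\int_{t/2}^t\F[\rho(s)]\,ds\to0$.
\end{proof}

Proposition~\ref{Prop:Comp} also shows that
\begin{equation}\label{Edecay}
\lim_{\tau\to\infty}\tau\,\E(\tau)=0\,.
\end{equation}

\subsection{Convergence in relative error in the parabolic region}

\begin{Prop}\label{Prop:Rel}
For every $M\ge1$,
\[
\lim_{\tau\to\infty}\ \sup_{|y|\le M\sqrt\tau}\big(|\psi(\tau,y)|+\jp y\,|\nabla\psi(\tau,y)|\big)=0\,.
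\]
\end{Prop}

\begin{proof}
For any nonnegative $f$ we have $\|\nabla c_f\|_\infty\le C\,\|f\|_\infty^{1/2}\|f\|_1^{1/2}$. Apply this to the restriction of $\rho$ to $\{|\cdot|>|x|/2\}$, and estimate the remaining part directly. By \eqref{tail}, $|\nabla c_\rho(t,x)|\le C/\jp x$ for $t\ge2$.

Let $t\ge4$ and $1\le R\le2M\sqrt t$. Consider
\[
u(s,\xi):=R^4\rho(t+R^2s,R\,\xi)\,,\qquad-\frac1{8M^2}\le s\le0\,,\quad\frac18<|\xi|<8\,.
\]
It solves $u_s=\Delta u-\nabla\cdot(u\,B)$ with $B=R\,\nabla c_\rho$ bounded, and $u(s)$ is bounded in $L^1$ by \eqref{tail}. The local boundedness estimate \cite{AS} bounds $u$ on smaller cylinders. The equation can also be written as
\[
u_s=\Delta u-B\cdot\nabla u+R^{-2}u^2\,.
\]
Interior $W^{2,1}_p$ estimates \cite{LSU} then bound $u(0)$ in $C^{1,1/2}(\{1/4\le|\xi|\le4\})$, uniformly in $t$ and $R$. In the same way $\rho(t)$ is bounded in $C^{1,1/2}(B_4)$.

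Since $(\lambda,a)\to(1,0)$, the functions $\xi\mapsto R^4h(\tau,R\,\xi)$ are bounded in $C^{1,1/2}(B_2\setminus B_1)$ for $\tau$ large and $1\le R\le M\sqrt\tau$. By \eqref{hell} their $L^1$ norms are at most $C\,R\sqrt\E\le C\,M\sqrt{\tau\,\E}$, which tends to zero by \eqref{Edecay}. By interpolation they converge to zero in $C^1$, uniformly in $R$. The same argument applies on $B_1$.
\end{proof}

\subsection{The linearized flow and the rate in $L^1$}

\subsubsection*{$\bullet$ The linearized operator}
Let $\zeta\in L^2(U\,dy)$ have zero mean. Let $\phi\in H^2(\Sp)$ be the solution with zero mean of $-\Delta\phi=U\zeta$, so that $\nabla\phi=\nabla c_{U\zeta}$. We set
\[
\M\zeta:=\zeta-\phi\,.
\]
On spherical harmonics of degree $\ell\ge1$, the operator $\M$ is the multiplication by $1-\frac2{\ell(\ell+1)}$. The linearization of \eqref{KS} at $U$ is $U\zeta_\tau=\nabla\cdot(U\,\nabla\M\zeta)$.

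Let $X$ be the subspace of $L^2(U\,dy)$ orthogonal to $1,\omega_0,\omega_1,\omega_2$, and let $\Pi$ be the orthogonal projection onto $X$. On $X$, the scalar product $\int U\zeta\,\M\zeta'\,dy$ defines a norm equivalent to $\|\cdot\|$. Put
\[
W:=\{\zeta\in H^1_{\rm loc}(\R^2):\|\zeta\|+\|\nabla\zeta\|<\infty\}\,.
\]
The operators $\M^{\pm1}-\mathrm{Id}$ map $X$ continuously into $H^2(\Sp)\subset W$. Hence $\M$ is a bijection of $X\cap W$, and the form $\|\nabla\M\zeta\|^2$ is closed on this domain. Let $A\ge0$ be the associated self-adjoint operator on $X$. On its domain,
\[
A\zeta=-\,\Pi\big(U^{-1}\,\nabla\cdot(U\,\nabla\M\zeta)\big)\,.
\]

\begin{Lem}\label{Lem:Lin}
Let $\N(\zeta):=\int U\,|\zeta|\,dy+\|\nabla\zeta\|$. There is an absolute constant $C$ such that
\[
\N\big(e^{-\tau A}\zeta\big)\le C\,\tau^{-1/2}\,\|\zeta\|\qquad\forall\,\zeta\in X\,,\ \tau>0\,.
\]
\end{Lem}

\begin{proof}
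For $\tau\le1$, use $\N(\zeta)\le C\,(\|\zeta\|+\|A^{1/2}\zeta\|)$ and the spectral theorem. For $\tau\ge1$, use Proposition~\ref{Prop:App} of the Appendix with $R=\sqrt\tau$, together with $\|A\,e^{-\tau A}\zeta\|\le C\,\|\zeta\|/\tau$.
\end{proof}

We also need a weighted Hardy inequality. Let $\mathsf m>0$ be a smooth, radial, nonincreasing weight with $\mathsf m(0)\le2\,\mathsf m(1)$, and let $\bar z$ denote the mean of $z$ on $B_1$. Then, with an absolute constant $C$,
\begin{equation}\label{hardy}
\int_{B_r}U\,\mathsf m\,q\,(z-\bar z)^2\,dy\le C\int_{B_r}U\,\mathsf m\,|\nabla z|^2\,dy\qquad\forall\,r\in[1,\infty]\,.
\end{equation}
To see this, integrate $\nabla\cdot\big(\mathsf m\,|y|^{-6}\,y\,(z-\bar z)^2\big)$ over $B_r\setminus B_1$ and use $\nabla\cdot(\mathsf m\,|y|^{-6}y)\le-\,4\,\mathsf m\,|y|^{-6}$. The boundary term on $\partial B_r$ has the favorable sign. The one on $\partial B_1$, and the integral over $B_1$, are controlled by the trace and Poincar\'e inequalities.

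\subsubsection*{$\bullet$ Convergence with the optimal rate}
The relative error is small only for $|y|\lesssim\sqrt\tau$. We therefore truncate at a radius $R$, follow the linear flow for a time of order $R^2$, and argue by induction on $R$.

\begin{proof}[Proof of Theorem~\ref{Thm:L1}]
The last assertion follows from Proposition~\ref{Prop:Rel}. To prove the first one, let $\eps\in(0,1)$. By \eqref{Edecay} and Proposition~\ref{Prop:Rel}, there is $\tau_0\ge1$ such that for all $\tau\ge\tau_0$
\begin{equation}\label{small}
\tau\,\E(\tau)\le\eps^2\,,\qquad|\psi|+\jp y\,|\nabla\psi|\le\eps\quad\text{on }B_{8\sqrt\tau}\,.
\end{equation}
In this proof the constants do not depend on $\eps$ or $\tau_0$. For $R\ge1$ define
\[
N_R(\tau):=\|h(\tau)\|_1+\Big(\int_{B_R}U\,|\nabla\psi(\tau)|^2\,dy\Big)^{1/2},\qquad Q(R):=\sup_{\tau\ge\tau_0+R^2}R^2\,N_R(\tau)\,.
\]
By \eqref{hell} and \eqref{small}, $Q(1)\le C\,\eps$.

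\step1 \emph{Preliminary bounds.} Fix $R\ge2$ and consider times $\tau\ge\tau_0+R^2/2$, so that $B_{4R}\subset B_{8\sqrt\tau}$. Put $n:=N_{R/2}(\tau)+\eps\,R^{-2}$. Since $|\psi|\le1$ on $B_{4R}$, we have $\int_{B_{4R}}U\psi^2\,dy\le C\,\E$. From \eqref{mod}, \eqref{hell} and \eqref{small} we thus get
\begin{equation}\label{b1}
\|\psi\,\mathbf 1_{B_{4R}}\|\le\frac{C\,\eps}R\,,\qquad\int_{|y|>R}|h|\,dy\le\frac{C\,\eps}{R^2}\,,\qquad N_{4R}+|b|+|\sigma|\le C\,n\,.
\end{equation}
By \eqref{hardy} with $\mathsf m=1$, the norm of $q^{3/2}\psi$ in $H^1(B_{4R})$ is at most $C\,N_{4R}$. We also have $|h|\le8\,q^{3/2}|\psi|$. Sobolev's inequality gives
\begin{equation}\label{b2}
\|h\|_{L^4(B_{4R})}+\|q^{3/2}\psi\|_{L^4(B_{4R})}\le C\,n\,,\qquad\|\nabla c_h\|_{L^\infty(B_{2R})}\le C\,n\,,
\end{equation}
where the second bound follows from the first one and from $\|h\|_1\le n$.

\step2 \emph{Truncation.} Let $\varpi=R^{-2}\varpi_1(\cdot/R)$, where $\varpi_1$ is a fixed smooth function of integral one supported in $B_2\setminus\overline{B_1}$. Set
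\[
\mu:=\int\chi_R\,h\,dy\,,\qquad\tilde h:=\chi_R\,h-\mu\,\varpi\,,\qquad\tilde\psi:=\tilde h/U\,.
\]
Then $\tilde h$ has zero mass and equals $h$ on $B_R$. By \eqref{orth}, \eqref{b1} and \eqref{b2},
\begin{equation}\label{b3}
|\mu|+\|\tilde h-h\|_1\le\frac{C\,\eps}{R^2}\,,\qquad\|\tilde\psi\|\le\frac{C\,\eps}R\,,\qquad\|\nabla c_{\tilde h}\|_\infty\le C\,n\,.
\end{equation}
From \eqref{eqh} we obtain
\[
\tilde h_\tau=\nabla\cdot\big(U\,\nabla\M\tilde\psi\big)+\nabla\cdot(U\,V)+T_1+\dots+T_5\,,
\]
with
\begin{align*}
T_1&:=\chi_R\,\nabla\cdot(U\nabla\psi)-\nabla\cdot(U\nabla\tilde\psi)\,,\\
T_2&:=\varpi\int J\cdot\nabla\chi_R\,dy\,,\qquad T_3:=-\,(1-\chi_R)\,\nabla\cdot(U\,V)\,,\\
T_4&:=\nabla U\cdot\big(\nabla c_{\tilde h}-\chi_R\,\nabla c_h\big)+\mu\,U\varpi\,,\\
T_5&:=\chi_R\,\big((V-\nabla c_h)\cdot\nabla h+2\,b\,h+h^2\big)\,.
\end{align*}
We estimate each $T_i/U$ in $L^2(U\,dy)$, using $\|\mathbf 1_{|y|>R}\|\le C/R$ and $\|\varpi/U\|\le C\,R$.

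The term $T_1$ is supported in $B_{2R}\setminus B_R$ and contains no second derivative of $\psi$. By \eqref{small} and \eqref{b3}, $|T_1|\le C\,\eps\,R^{-2}\,U$. Hence $\|T_1/U\|\le C\,\eps\,R^{-3}$.

On the same annulus $|J|\le C\,R^{-4}(\eps/R+R\,n)$. Hence $\|T_2/U\|\le C\,(\eps\,R^{-3}+n/R)$.

By \eqref{tangent}, $|\nabla\cdot(U\,V)|\le C\,n\,U$. Hence $\|T_3/U\|\le C\,n/R$.

The function $\tilde h-h$ vanishes on $B_R$, is bounded by $C\,\eps\,R^{-4}$ on $B_{4R}$, and satisfies \eqref{b3}. Therefore $|\nabla c_{\tilde h}-\nabla c_h|\le C\,\eps\,R^{-3}$ on $B_R$. Outside $B_R$ we have $|\nabla c_{\tilde h}-\chi_R\nabla c_h|\le C\,n$. Hence $\|T_4/U\|\le C\,(\eps\,R^{-3}+n/R)$.

Finally, on $B_{2R}$ we have $|V-\nabla c_h|\le C\,n\,\jp y$ and $|\nabla h|\le U\,(|\nabla\psi|+C\,|\psi|/\jp y)$. Moreover $\|\chi_R\,h^2/U\|\le C\,n^2$ by \eqref{b2}. Hence $\|T_5/U\|\le C\,(R\,n^2+n/R)$.

Altogether, $\mathsf r:=(T_1+\dots+T_5)/U$ satisfies
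\begin{equation}\label{rem}
R^3\,\|\mathsf r\|\le C\,\big(\eps+R^2n+(R^2n)^2\big)\,.
\end{equation}

\step3 \emph{Induction.} Let $\zeta:=\Pi\tilde\psi$. The function $\tilde\psi$ has zero mean and $\M\omega_j=0$, so $\M\tilde\psi=\M\zeta$. Since $\tilde\psi$ is smooth and compactly supported, $\zeta$ belongs to the domain of $A$. By \eqref{tangent}, $\Pi\big(U^{-1}\nabla\cdot(UV)\big)=0$. Hence
\[
\zeta_\tau+A\,\zeta=\Pi\,\mathsf r\,.
\]
By \eqref{orth} and \eqref{b3}, $\tilde\psi-\zeta$ is a combination of the $\omega_j$ with coefficients bounded by $C\,\eps\,R^{-2}$. It follows that $N_R\le\N(\zeta)+C\,\eps\,R^{-2}$.

Let $\tau\ge\tau_0+R^2$ and $\eta\in(0,1/2]$. On the interval $[\tau-\eta\,R^2,\tau]$ we have $R^2n\le4\,Q(R/2)+\eps$. Duhamel's formula on this interval and Lemma~\ref{Lem:Lin} give
\[
\N(\zeta(\tau))\le\frac C{\sqrt\eta\,R}\,\|\zeta(\tau-\eta\,R^2)\|+C\,\sqrt\eta\,R\,\sup_{[\tau-\eta R^2,\tau]}\|\mathsf r\|\,.
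\]
With \eqref{b3} and \eqref{rem}, this yields
\[
Q(R)\le\frac{C\,\eps}{\sqrt\eta}+C\,\sqrt\eta\,\big(Q(R/2)+Q(R/2)^2\big)\,.
\]
Fix $\eta$ such that $C\sqrt\eta\le1/4$. By induction on $j$, there is a constant $C'$ such that $Q(2^j)\le C'\eps\le1$ for all $j\ge0$, provided $\eps$ is small enough.

For $\tau\ge2\,\tau_0$, choose $R=2^j$ with $\tau/8<R^2\le\tau/2$. We obtain $\tau\,\|h(\tau)\|_1\le8\,C'\eps$. Since $\eps$ is arbitrarily small and $\tau/t\to1$, the proof is complete.
\end{proof}

\section{Further results and remarks}\label{Sec:Add}

\subsection{The drift of the parameters}

\begin{proof}[Proof of Theorem~\ref{Thm:Scale}]
Let $k(t):=\rho(t)-U_{\lambda(t),a(t)}$. The center of mass is conserved, so $8\pi\,a=-\int x\,k\,dx$. By \eqref{tail}, $8\pi\,|a|\le L\,\|k\|_1+C/L$ for all $L\ge1$. Hence $|a|\le C\,\|k\|_1^{1/2}=o(t^{-1/2})$.

Let $\HH_j$ be the contribution of $\Omega_j:=B_{2^{j+1}}\setminus B_{2^j}$ to $\HH[\rho_0]$. The Cauchy-Schwarz inequality and \eqref{tail} give
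\begin{equation}\label{ann}
\int_{\Omega_j}|x|^2\,|\rho_0-U|\,dx\le C\,\sqrt{\HH_j}\,.
\end{equation}
Since $\sum_j\HH_j<\infty$, we have $\sum_{j\le n}\sqrt{\HH_j}=o(\sqrt n)$. Thus $I(t)=o(\sqrt{\log t})$.

Now take $R=\sqrt t$ and $\theta=|x|^2\chi_R$, whose Hessian is bounded uniformly in $R$. Lemma~\ref{Lem:Vir} gives $|\V_\theta[\rho(s)]|\le C\,R^{-2}$ for all $s\ge0$. Combined with \eqref{hell} and \eqref{Edecay}, it also gives $|\V_\theta[\rho(s)]|\le R^{-1}\,o(s^{-1/2})$ as $s\to\infty$, uniformly in $R$. By (S1) and \eqref{ann},
\[
\int\theta\,(\rho(t)-U)\,dx=\int\theta\,(\rho_0-U)\,dx+o(1)=I(t)+o(1)\,.
\]
We split the left-hand side into three parts. First, $|\int\theta\,k\,dx|\le4\,t\,\|k\|_1\to0$ by Theorem~\ref{Thm:L1}. Next, $\int\theta\,(U_{\lambda,a}-U_{\lambda,0})\,dx=O(|a|^2)$, since the first order term in $a$ vanishes by symmetry. Finally, $\partial U_{\lambda,0}/\partial(\lambda^2)=8\,(|x|^2-\lambda^2)\,(\lambda^2+|x|^2)^{-3}$, so that
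\[
\int\theta\,(U_{\lambda,0}-U)\,dx=(\lambda^2-1)\,\big(8\pi\log t+O(1)\big)\,.
\]
This proves the expansion of $\lambda(t)^2$.

By \eqref{tangent}, $\|U_{\lambda,0}-U\|_1=(8\pi+o(1))\,|\lambda-1|$ as $\lambda\to1$. Since $\|\rho(t)-U_{\lambda(t),0}\|_1=o(t^{-1/2})$, the expansion of $\|\rho(t)-U\|_1$ follows.
\end{proof}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem~\ref{Thm:Opt}]
\step1 \emph{The algebraic rates.} The function
\[
\bar\kappa(R):=\frac1R+\sqrt{\kappa(R^2)}+\frac1R\int_1^{R^2}\sqrt{\frac{\kappa(s)}s}\,ds
\]
tends to zero as $R\to\infty$. Choose radii $R_j\ge1$, $j\ge1$, with $R_{j+1}\ge2\,R_j$ and $\bar\kappa(R_j)\le4^{-j}$. Let $\vartheta(x):=\vartheta_0(|x|)\,(x_1^2-x_2^2)/|x|^2$, where $\vartheta_0\in C_c^\infty((1,2))$ is nonzero and $0\le\vartheta_0\le1$. Define
\[
\rho_0:=U\,\Big(1+\sum_{j\ge1}2^{-j}\,\vartheta(\cdot/R_j)\Big).
\]
The mass and the center of mass are those of $U$, and $\HH[\rho_0]\le C\sum_j4^{-j}$. Hence (H) holds.

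Suppose that either $\F[\rho(s)]\le C\,\kappa(s)/s$ or $d(s)\le C\,\kappa(s)/s$ for all large $s$. In both cases there are stationary solutions $U_s$, with parameters converging to $(1,0)$, such that for all large $s$
\begin{equation}\label{contr}
\int_{|x|>R}|\rho(s)-U_s|\,dx\le\frac C{1+R}\,\sqrt{\frac{\kappa(s)}s}\qquad\forall\,R\ge0\,.
\end{equation}
In the first case this follows from Proposition~\ref{Prop:Comp} and \eqref{hell}. In the second case it is the geometric mean of the bounds $C\,\kappa(s)/s$ and $C\,(1+R)^{-2}$.

Let $R=R_j$ with $j$ large, and $\theta=\vartheta(\cdot/R)$. Lemma~\ref{Lem:Vir} gives $|\V_\theta[\rho(s)]|\le C\,R^{-4}$ for all $s$, and $|\V_\theta[\rho(s)]|\le C\,R^{-3}\sqrt{\kappa(s)/s}$ for large $s$. The function $\theta$ is orthogonal to radial functions, so $|\int\theta\,U_s\,dx|\le C\,R^{-3}$. Using (S1) and \eqref{contr} at time $R^2$, we obtain
\[
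c\,2^{-j}\le R^2\int\theta\,\rho_0\,dx\le C\,\bar\kappa(R_j)\le C\,4^{-j}\,.
\]
This is impossible for large $j$.

\step2 \emph{The logarithmic rate.} Choose $R_j$ with $R_{j+1}\ge R_j^2$, $\log R_j\ge16^j$ and $\kappa(R_j^2)\le4^{-j}$. Let $\eps_j:=2^{-j}(\log R_j)^{-1/2}$ for $j\ge1$, and
\[
\rho_0:=U\,\Big(1-\eps_0\,\mathbf 1_{B_1}+\sum_{j\ge1}\eps_j\,\mathbf 1_{\{\sqrt{R_j}<|x|<R_j\}}\Big),
\]
where $\eps_0\in(0,1)$ is such that the mass equals $8\pi$. Since $\sum_j\eps_j^2\log R_j<\infty$, (H) holds. At $t_j=R_j^2$ we have $I(t_j)\ge c\,2^{-j}\sqrt{\log t_j}-C$, and the right-hand side tends to infinity. By Theorem~\ref{Thm:Scale}, for large $j$,
\[
\sqrt{\log t_j}\,\|\rho(t_j)-U\|_1\ge c\,2^{-j}\ge c\,2^j\,\kappa(t_j)\,.\qedhere
\]
\end{proof}

\subsection{Final comments}
In \cite{BDMN} the Hardy-Poincar\'e inequality bounds an entropy by its own production, and the decay is exponential. Here it bounds one Lyapunov functional by the production of another, which is why the decay is algebraic. As in \cite{BDMN}, the choice of the profile matters. With the fixed profile $U$ the convergence is logarithmic. Adjusting the scale gives $o(t^{-1/2})$, and adjusting the center as well gives $o(1/t)$.

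The constant in Proposition~\ref{Prop:Comp} comes from a compactness argument, so the results are not constructive. Theorem~\ref{Thm:Opt} is a statement about the whole class (H), and particular data may converge faster. We do not claim that the bound on $a(t)$ is optimal.

\appendix
\section*{Appendix. An interpolation inequality for the linearized operator}

\begin{Prop}\label{Prop:App}
There is an absolute constant $C$ such that, for all $\zeta$ in the domain of $A$ and all $R\ge1$,
\[
\N(\zeta)\le C\,\mathsf K\,,\qquad\text{where}\quad\mathsf K:=R\,\|A\zeta\|+R^{-1}\,\|\zeta\|\,.
\]
\end{Prop}

A direct application of \eqref{hardy} would lose a factor $\sqrt{\log R}$ in the $L^1$ norm. This loss is avoided by a logarithmic gain on the Lagrange multipliers, which comes from the virial identity.

\begin{proof}
It is enough to consider $R\ge R_0$, for a large absolute constant $R_0$. Let $f:=A\zeta$ and $G:=\M\zeta=\zeta-\phi$. Then $\|G\|\le\|\zeta\|$ and
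\begin{equation}\label{gradG}
\|\nabla G\|^2=\int U f\,G\,dy\le\|f\|\,\|\zeta\|\le\mathsf K^2\,.
\end{equation}
The linear functional $\theta\mapsto\int U\,(\nabla G\cdot\nabla\theta-f\,\theta)\,dy$ vanishes on $X\cap W$ and on the constants. Hence there are numbers $\beta_0,\beta_1,\beta_2$ such that
\begin{equation}\label{weak}
\int U\,\nabla G\cdot\nabla\theta\,dy=\int U\,\Big(f+\sum_j\beta_j\,\omega_j\Big)\,\theta\,dy\qquad\forall\,\theta\in W\,.
\end{equation}

\step1 \emph{The multipliers.} For $\theta\in C_c^\infty(\R^2)$, an integration by parts and a symmetrization give
\[
-\int U\,\nabla G\cdot\nabla\theta\,dy=\int\Delta\theta\,U\zeta\,dy-\frac1{2\pi}\iint k_\theta(x,y)\,U(x)\,(U\zeta)(y)\,dx\,dy\,.
\]
Since $\int U\zeta\,dy=0$, the right-hand side vanishes when $\theta$ is replaced by $|y|^2$ or by $y_j$. Take $\theta=|y|^2\chi_R$ or $\theta=y_j\,\chi_R$. As in Lemma~\ref{Lem:Vir},
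\[
\Big|\int U\,\nabla G\cdot\nabla\theta\,dy\Big|\le C\,\|D^2\theta\|_\infty\Big(\int_{|y|>R}U\,|\zeta|\,dy+R^{-2}\,\|\zeta\|\Big)\le C\,\|D^2\theta\|_\infty\,\mathsf K\,.
\]

For $\theta=|y|^2\chi_R$ we have $\|D^2\theta\|_\infty\le C$, $\|\theta\|\le C\,R$ and $\int U\omega_0\,\theta\,dy\le-\log R$. This function is orthogonal to $\omega_1$ and $\omega_2$. For $\theta=y_j\,\chi_R$ we have $\|D^2\theta\|_\infty\le C/R$, $\|\theta\|\le C\sqrt{\log R}$ and $\int U\omega_j\,\theta\,dy\ge c$. This function is orthogonal to the other two $\omega_i$. Therefore \eqref{weak} gives
\begin{equation}\label{beta}
|\beta_0|+|\beta_1|+|\beta_2|\le\frac{C\,\mathsf K}{\log R}\,.
\end{equation}

\step2 \emph{A weighted energy estimate.} Let $\gamma\in(0,1]$ be a small absolute constant, to be fixed below, and put
\[
\mathsf m:=\Big(\frac1{\log R}+\Big(\frac{\jp y}R\Big)^\gamma\Big)^{-1},\qquad z:=G-\bar G\,,\qquad Z^2:=\int U\,\mathsf m\,|\nabla z|^2\,dy\,,
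\]
where $\bar G$ is the mean of $G$ on $B_1$. The weight $\mathsf m$ is admissible in \eqref{hardy} and satisfies
\[
\mathsf m\le\log R\,,\qquad|\nabla\mathsf m|\le\frac{\gamma\,\mathsf m}{\jp y}\,,\qquad\mathsf m\,\jp y^2\le C\,R^2\ \text{ on }B_R\,,\qquad\mathsf m\le1\ \text{ outside }B_R\,.
\]
Also $\|z\|\le C\,\|\zeta\|$. We take $\theta=\mathsf m\,z$ in \eqref{weak}. By \eqref{hardy}, the left-hand side is at least $(1-C\gamma)\,Z^2$, and we fix $\gamma$ such that $C\gamma\le1/2$.

On the right-hand side we treat $B_R$ and its complement separately. Using \eqref{hardy} again,
\begin{align*}
\int U\,\mathsf m\,|f|\,|z|\,dy&\le C\,R\,\|f\|\,Z+C\,\|f\|\,\|\zeta\|\,,\\
\int U\,\mathsf m\,|z|\,dy&\le C\,Z\,\Big(\int_{B_R}q\,\mathsf m\,dy\Big)^{1/2}+\frac CR\,\|\zeta\|\le C\,Z\log R+C\,\mathsf K\,.
\end{align*}
With \eqref{beta} this gives $Z^2\le C\,(\mathsf K\,Z+\mathsf K^2)$, that is, $Z\le C\,\mathsf K$.

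The weight was chosen so that $\int_{B_R}q/\mathsf m\,dy\le C$. Hence
\[
\int U\,|z|\,dy\le C\,Z\,\Big(\int_{B_R}\frac q{\mathsf m}\,dy\Big)^{1/2}+\frac CR\,\|\zeta\|\le C\,\mathsf K\,.
\]
Since $\int U\,G\,dy=0$, we conclude that $\int U\,|G|\,dy\le C\,\mathsf K$.

\step3 \emph{Back to $\zeta$.} On the sphere we have $(-\Delta_{\Sp}-2)\,\phi=2\,G$, and both functions have only components of degree at least two. Since $L^1(\Sp)\subset H^{-2}(\Sp)$, we get $\|\phi\|\le C\int U\,|G|\,dy\le C\,\mathsf K$. Thus $\int U\,|\zeta|\,dy\le C\,\mathsf K$.

Finally, multiply $-\Delta\phi=U\,(G+\phi)$ by $U\phi$ and integrate. Since $|\Delta U|\le C\,U$,
\[
\|\nabla\phi\|^2\le C\,\|\phi\|^2+C\int U\,q\,G^2\,dy\le C\,\mathsf K^2\,,
\]
where we used \eqref{hardy} with $\mathsf m=1$, \eqref{gradG} and the $L^1$ bound on $G$. Together with \eqref{gradG}, this gives $\|\nabla\zeta\|\le C\,\mathsf K$.
\end{proof}

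\begin{thebibliography}{99}

\bibitem{AS} D.~G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c cot and T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, \emph{Math. Methods Appl. Sci.} 29 (2006), 1563--1583.

\bibitem{BBDGV} A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J.~L. V\'azquez, Asymptotics of the fast diffusion equation via entropy estimates, \emph{Arch. Ration. Mech. Anal.} 191 (2009), 347--385.

\bibitem{BCC} A. Blanchet, E.~A. Carlen and J.~A. Carrillo, Functional inequalities, thick tails and asymptotics for the critical mass Patlak-Keller-Segel model, \emph{J. Funct. Anal.} 262 (2012), 2142--2230.

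\bibitem{BCM} A. Blanchet, J.~A. Carrillo and N. Masmoudi, Infinite time aggregation for the critical Patlak-Keller-Segel model in $\R^2$, \emph{Comm. Pure Appl. Math.} 61 (2008), 1449--1481.

\bibitem{BDMN} M. Bonforte, J. Dolbeault, M. Muratori and B. Nazaret, Weighted fast diffusion equations (Part~II): Sharp asymptotic rates of convergence in relative error by entropy methods, \emph{Kinet. Relat. Models} 10 (2017), 61--91; arXiv:1602.08315.

\bibitem{BGV} M. Bonforte, G. Grillo and J.~L. V\'azquez, Special fast diffusion with slow asymptotics: entropy method and flow on a Riemannian manifold, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 631--680.

\bibitem{BC} F. Buseghin and C. Collot, Determination of the long-time dynamics for the 2D Keller-Segel equation at critical mass, arXiv:2606.20866.

\bibitem{CD} J.~F. Campos and J. Dolbeault, Asymptotic estimates for the parabolic-elliptic Keller-Segel model in the plane, \emph{Comm. Partial Differential Equations} 39 (2014), 806--841.

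\bibitem{Ca} E.~A. Carlen, Stability for the logarithmic Hardy-Littlewood-Sobolev inequality with application to the Keller-Segel system, arXiv:2312.00614.

\bibitem{CF} E.~A. Carlen and A. Figalli, Stability for a GNS inequality and the log-HLS inequality, with application to the critical mass Keller-Segel equation, \emph{Duke Math. J.} 162 (2013), 579--625.

\bibitem{CL} E.~A. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, \emph{Geom. Funct. Anal.} 2 (1992), 90--104.

\bibitem{DPDMW} J. D\'avila, M. del Pino, J. Dolbeault, M. Musso and J. Wei, Existence and stability of infinite time blow-up in the Keller-Segel system, \emph{Arch. Ration. Mech. Anal.} 248 (2024), article 61.

\bibitem{DD} M. del Pino and J. Dolbeault, Best constants for Gagliardo-Nirenberg inequalities and applications to nonlinear diffusions, \emph{J. Math. Pures Appl.} 81 (2002), 847--875.

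\bibitem{DT} J. Dolbeault and G. Toscani, Fast diffusion equations: matching large time asymptotics by relative entropy methods, \emph{Kinet. Relat. Models} 4 (2011), 701--716.

\bibitem{GM} T.-E. Ghoul and N. Masmoudi, Minimal mass blowup solutions for the Patlak-Keller-Segel equation, \emph{Comm. Pure Appl. Math.} 71 (2018), 1957--2015.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LNY} J. L\'opez-G\'omez, T. Nagai and T. Yamada, The basin of attraction of the steady-states for a chemotaxis model in $\R^2$ with critical mass, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 159--184.

\bibitem{RS} P. Rapha\"el and R. Schweyer, On the stability of critical chemotactic aggregation, \emph{Math. Ann.} 359 (2014), 267--377.

\end{thebibliography}
\end{document}
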